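\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sN}{{\mathbb N}}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sop}{\sigma_{op}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}
\title{The Fredholm index of locally compact band-dominated operators
on $L^p(\sR^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

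\begin{abstract}
We prove an index formula for Fredholm operators $I+K$, where $K$ is an
arbitrary rich locally compact band-dominated operator on $L^p(\sR^n)$,
$n\ge1$, $1\le p\le\infty$. The index is the degree of an explicit function
built from finitely many limit operators, arranged along a large sphere. For
$n=1$ this is the formula of Rabinovich and Roch. For $n\ge2$ we show that the
arrangement cannot be dispensed with. As applications, we treat convolution
type operators with slowly oscillating and almost periodic coefficients, and we
show that a defect in an almost periodic medium can have a non-zero index only
in dimension two.
\end{abstract}

\section{Introduction}\label{s1}

Fix an integer $n\ge1$ and an exponent $1\le p\le\infty$. For a complex Banach
space $Y$, we write $L(Y)$ for the algebra of bounded operators, $GL(Y)$ for
its group of invertible elements, and $\cF(Y)$ for the norm closure of the
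finite rank operators. We put $\cG(Y):=GL(Y)\cap(I+\cF(Y))$ and
\[
[S,T]:=ST-TS,\qquad \{S,T\}:=STS^{-1}T^{-1}.
\]
Operators on $Y$ act diagonally on $Y^m=\sC^m\otimes Y$, which carries the
maximum norm.

An operator $A$ on $L^p(\sR^n)$ is a {\em band operator} if
$\chi_FA\chi_GI=0$ whenever the distance of the measurable sets $F$ and $G$
exceeds some fixed number. Norm limits of band operators are {\em
band-dominated}. An operator $K$ is {\em locally compact} if $\chi_FK$ and
$K\chi_FI$ are compact for all bounded $F$. The locally compact band-dominated
operators form the algebra $\cL_p$.

We let a bounded function $f$ on $\sZ^n$ act on $L^p(\sR^n)$ as multiplication
by the step function with value $f(k)$ on $k+[0,1)^n$. For $x\in\sR^n$, let
$P_{x,r}$ be the projection given in this way by the characteristic function of
$\{k\in\sZ^n:|k-x|\le r\}$. Two operators $A$, $B$ are called {\em
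$\delta$-close at $x$} if
\[
\|P_{x,1/\delta}(A-B)\|\le\delta\quad\mbox{and}\quad
\|(A-B)P_{x,1/\delta}\|\le\delta.
\]
Set $(U_tf)(y):=f(y-t)$, and let $h:\sN\to\sZ^n$ tend to infinity. The operator
$A_h$ is the {\em limit operator} of $A$ along $h$ if, for each $\delta>0$, the
operators $U_{-h(j)}AU_{h(j)}$ are eventually $\delta$-close to $A_h$ at $0$.
The limit operators form the {\em operator spectrum} $\sop(A)$. Those with
$h(j)/|h(j)|\to\theta\in S^{n-1}$ form the {\em local operator spectrum}
$\sigma_\theta(A)$. We call $A$ {\em rich} if every $h$ tending to infinity has
a subsequence along which the limit operator exists, and we write $\cL_p^\$$
for the rich operators in $\cL_p$.

On the line, the index is computed by cutting $\sR$ into two halves. In $\sR^n$
the cut will be replaced by a unitary matrix function $u$. Put
$m:=2^{\lfloor(n-1)/2\rfloor}$, and let the $\gamma_j$ below be anticommuting
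Hermitian $m\times m$ matrices with $\gamma_j^2=I$. If $n$ is even, let $\Theta$
be a single point and
\[
u(y,z):=|y|^{-1}\Big(y_1I+i\sum_{j=2}^ny_j\gamma_j\Big).
\]
If $n$ is odd, let $\Theta$ be the unit circle in $\sC$ and
\[
u(y,z):=ze(y)+I-e(y),\qquad
e(y):=\frac12\Big(I+|y|^{-1}\sum_{j=1}^ny_j\gamma_j\Big).
\]
Here $y\in\sR^n\setminus\{0\}$ and $z\in\Theta$; we set $u(0,z):=I$. For $n\le2$
we take $\gamma_n=1$. The manifold $S^{n-1}\times\Theta$ has odd dimension
$q$, and
\[
\iota_n:=\int_{S^{n-1}\times\Theta}\tr\,(u^{-1}du)^q\neq0,
\]
since $u$ is the Bott generator \cite{ABS}. In particular,
$\iota_1=\iota_2=2\pi i$. The {\em degree} of a smooth invertible matrix
function $\Phi$ on a closed oriented $q$-manifold $M$ is
\begin{equation}\label{edeg}
\deg\Phi:=\frac1{\iota_n}\int_M\tr\,(\Phi^{-1}d\Phi)^q.
\end{equation}
By finite rank approximation, the degree extends to continuous maps
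$M\to\cG(Y)$; see Section \ref{s2}. For $n\le2$ it is the winding number of the
determinant.

Let $u_{x,z}$ be the operator on $L^p(\sR^n)^m$ given by the function
$k\mapsto u(x-k,z)$. It depends norm continuously on
$(x,z)\in(\sR^n\setminus\sZ^n)\times\Theta$. An open ball $D\subset\sR^n$ is
{\em $R$-admissible} if it contains $\{|x|\le R\}$ and if $\partial D$ contains
no lattice point; {\em admissible} means $0$-admissible. A {\em $\delta$-atlas}
of $A$ on $\partial D$ consists of a finite continuous partition of unity
$(\varphi_j)$ on $\partial D$ and of limit operators $B_j\in\sop(A)$ such that
$B_j$ is $\delta$-close to $A$ at every $x$ with $\varphi_j(x)>0$. If the $B_j$
are invertible, the {\em symbol} of the atlas is
\begin{equation}\label{esymb}
\Phi(x,z):=\sum_j\varphi_j(x)\,u_{x,z}B_ju_{x,z}^{-1}B_j^{-1},
\qquad(x,z)\in\partial D\times\Theta.
\end{equation}
Our main result reads as follows.

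\begin{theo}\label{t1}
Let $A=I+K$ with $K\in\cL_p^\$$.\\[1mm]
$(a)$ $A$ is Fredholm if and only if every limit operator of $A$ is
invertible.\\[1mm]
$(b)$ Let $A$ be Fredholm. There are a number $\delta>0$, depending only on the
set $\sop(A)$, and a number $R>0$ with the following property. On the boundary
of each $R$-admissible ball, $A$ has a $\delta$-atlas. The symbol $\Phi$ of
every such atlas takes values in $\cG(L^p(\sR^n)^m)$, and
\begin{equation}\label{emain}
\ind A=\deg\Phi.
\end{equation}
$(c)$ If $n\ge2$, there are Fredholm operators $A_\kappa\in I+\cL_p^\$$,
$\kappa\in\sZ$, such that $\ind A_\kappa=\kappa$, whereas
$\sigma_\theta(A_\kappa)$ is independent of $\kappa$ for every
$\theta\in S^{n-1}$.
\end{theo}

Thus $A$ enters the right-hand side of (\ref{emain}) only through finitely many
of its limit operators and the places on one sphere where they occur. By $(c)$,
no formula in dimension $n\ge2$ can ignore these places. For $n=1$, the sphere
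consists of two points, and we shall see that (\ref{emain}) becomes
\begin{equation}\label{eRR}
\ind A=\ind_+B_++\ind_-B_-\qquad\mbox{for arbitrary }B_\pm\in\sigma_{\pm1}(A),
\end{equation}
where $\ind_\pm B$ is the index of the compression of $B$ to $L^p(\sR_\pm)$.

Let us place Theorem \ref{t1} among earlier results. Assertion $(a)$ is known
and is stated for completeness. It combines the limit operator criterion of
\cite{RRS} with the results of Seidel \cite{Se} and of Lindner and Seidel
\cite{LS}, who removed the uniform boundedness of the inverses from the
hypotheses. The new assertions are $(b)$ and $(c)$. Formula (\ref{eRR}) was
found by Rabinovich, Roch and Roe \cite{RRR} on $l^2(\sZ)$, extended to
$l^p(\sZ)$ by Roch \cite{Ro}, and proved on $L^p(\sR)$, $1<p<\infty$, by
Rabinovich and Roch \cite{RR}. For later one-dimensional versions, including
$p=1$ and $p=\infty$, see \cite{SS,Se}.

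For $n\ge2$, the formulas known to us which express the index through the
operators at infinity require a special behaviour of the coefficients. Slowly
oscillating coefficients, for which all limit operators are convolutions, were
treated by Deundyak and Shteinberg \cite{DS} and by Willett \cite{Wi}. In the
theory of topological insulators, the corresponding formula is that of Teo and
Kane \cite{TK}. Polo Ojito, Prodan and Stoiber \cite{PPS} give a rigorous theory
for operators obtained by adiabatic quantization of a symbol, and Kubota
\cite{Ku} treats screw dislocations. There are also expressions for the index as
a trace over a shell \cite[Appendix C]{Ki}, \cite{JD}; these involve the
operator itself rather than its limit operators. Theorem \ref{t1} needs no slow
variation, periodicity or radial limits, and no rate of off-diagonal decay.

Some of our tools are borrowed. The function $u$ is the Dirac phase used to
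define the strong index of a disordered insulator \cite{ASS,PS}. Letting its
centre move is the idea behind Kasparov's dual Dirac element \cite{Ka}. The
matrix homotopies of Section \ref{s2} are standard in $K$-theory \cite{Mi}, and
the passage from $L^p$ to sequence spaces follows \cite{RR,RRS}.

Section \ref{s2} collects the properties of the degree that we need. The core of
the paper is Section \ref{s3}, where the index formula is proved on
$l^p(\sZ^n,X)$. In Section \ref{s4} we deduce Theorem \ref{t1} and recover
(\ref{eRR}). Section \ref{s5} contains the applications.

\section{Families of almost commuting operators}\label{s2}

Let $M$ be a closed oriented $q$-manifold and $Y$ a Banach space. Call
$\Psi:M\to\cG(Y)$ {\em elementary} if $\Psi=I+\sum_i\psi_iF_i$ with finitely
many smooth scalar functions $\psi_i$ and finite rank operators $F_i$. There is
then a finite rank projection $\Pi$ with $\Pi F_i\Pi=F_i$ for all $i$. So $\Psi$
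is the direct sum of a matrix function on $\im\Pi$ and an identity operator, and
(\ref{edeg}) defines $\deg\Psi$ independently of $\Pi$.

Using partitions of unity, one approximates continuous maps into $\cG(Y)$, and
homotopies of such maps, uniformly by elementary ones. The form
$\tr(g^{-1}dg)^q$ is closed on every matrix group $GL(\sC^N)$. Hence homotopic
elementary maps have the same degree. For continuous $W:M\to\cG(Y)$ we define
$\deg W$ as the degree of any sufficiently close elementary map. This degree is
homotopy invariant and additive under direct sums.

\begin{prop}\label{p2}
Let $W,W':M\to\cG(Y)$ and $g:M\to GL(Y)$ be continuous.\\[1mm]
$(a)$ $\deg(WW')=\deg W+\deg W'$.\\[1mm]
$(b)$ $\deg(gWg^{-1})=\deg W$.\\[1mm]
$(c)$ If $M=\partial D\times\Theta$ for a ball $D$, and $W(x,z)$ does not depend
on $x$, then $\deg W=0$.
\end{prop}

\noindent{\bf Proof.} Let $(p_t)_{t\in[0,1]}$ be a path of projections on $\sC^2$
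from $\diag(1,0)$ to $\diag(0,1)$. For $a,b\in GL(Y)$, the path
\begin{equation}\label{erot}
\rho_t(a,b):=\big(I+p_0\otimes(a-I)\big)\big(I+p_t\otimes(b-I)\big)
\end{equation}
joins $\diag(ab,I)$ to $\diag(a,b)$ in $GL(Y^2)$. The homotopy $\rho_t(W,W')$
proves $(a)$. Conjugating $\diag(W,I)$ by $\rho_t(g,g^{-1})$ proves $(b)$. In
$(c)$, elementary approximants of $W$ can be chosen independent of $x$. They
extend to $\overline D\times\Theta$, and Stokes' theorem applies. \qed

If $g,h:M\to GL(Y)$ are continuous and $[g,h]$ takes values in $\cF(Y)$, we put
\[
\langle g,h\rangle:=\deg\{g,h\}.
\]
The identities $\{gg',h\}=g\{g',h\}g^{-1}\{g,h\}$ and
$\{g,hh'\}=\{g,h\}h\{g,h'\}h^{-1}$, together with Proposition \ref{p2}, give
\begin{equation}\label{ebi}
\langle gg',h\rangle=\langle g,h\rangle+\langle g',h\rangle,\qquad
\langle g,hh'\rangle=\langle g,h\rangle+\langle g,h'\rangle
\end{equation}
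whenever the right-hand sides are defined. The same proposition shows that
$\langle g,h\rangle=0$ if $h$ takes values in $\cG(Y)$.

For a projection $Q$ on $Y$ and a continuous map $v:M\to GL(\sC^m)$, let
$v_Q:=v\otimes Q+I\otimes(I-Q)$.

\begin{lemma}\label{l3}
$(a)$ If $(g-I)(h-I)$ and $(h-I)(g-I)$ take values in $\cF(Y)$, then
$\langle g,h\rangle=0$.\\[1mm]
$(b)$ If $T\in GL(Y)$ and $[Q,T]\in\cF(Y)$, then
\[
\langle v_Q,T\rangle=-\ind\,(QTQ|_{\im Q})\cdot\deg v.
\]
\end{lemma}

\noindent{\bf Proof.} $(a)$ Set $g_t:=\rho_t(g,g^{-1})\oplus I$ and
$H:=\diag(h,I,h^{-1})$ on $Y^3$. The entries of $g_t-I$ are linear combinations
of $g-I$ and $g^{-1}-I$. By hypothesis, all products of $g^{\pm1}-I$ with
$h^{\pm1}-I$, in either order, lie in $\cF(Y)$. Hence $\{g_t,H\}$ is a homotopy
in $\cG(Y^3)$. It joins $I$ to $\diag(\{g,h\},I,I)$.

$(b)$ Modulo $\cF(Y)$, the operator $T$ is a direct sum $T_1\oplus T_2$ with
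respect to $Y=\im Q\oplus\ker Q$, and $j:=\ind T_1=-\ind T_2$. Since
$v_Qv_{I-Q}$ commutes with $T$, (\ref{ebi}) allows us to interchange $Q$ and
$I-Q$. So let $j\ge0$. After finite rank perturbations, $T_1$ is surjective with
a $j$-dimensional kernel $N_1$, and $T_2$ is injective with a $j$-dimensional
complement $N_2$ of its range in $\ker Q$.

Let $T'$ act as $T_1$ on a closed complement of $N_1$ in $\im Q$, as an
isomorphism $N_1\to N_2$ on $N_1$, and as $T_2$ on $\ker Q$. Then $T'$ is
invertible and $T'T^{-1}\in\cG(Y)$, so that
$\langle v_Q,T\rangle=\langle v_Q,T'\rangle$. Moreover, $T'Q(T')^{-1}=Q+\Pi$,
where $\Pi$ projects onto $N_2$ along $\im Q\oplus\im T_2$. Therefore
$\{v_Q,T'\}=v_\Pi^{-1}$, which has degree $-j\deg v$. \qed

\section{The Fredholm index of discrete band-dominated operators in $n$
dimensions}\label{s3}

Let $X$ be a Banach space on which every compact operator belongs to $\cF(X)$,
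for instance a space with the approximation property. Put $E:=l^p(\sZ^n,X)$. A
band operator on $E$ is a finite sum $\sum a_kV_k$, where
$a_k\in l^\infty(\sZ^n,L(X))$ and $(V_kf)(l):=f(l-k)$. The remaining notions of
Section \ref{s1} carry over with $V_k$ in place of $U_k$. We abbreviate
$P_r:=P_{0,r}$.

Let $\cC_E$ consist of the band-dominated operators with compact matrix entries,
and $\cC_E^\$$ of the rich ones among them. For $K\in\cC_E$, the operators $P_rK$
and $KP_r$ are norm limits of finite matrices with compact entries. Thus they
lie in $\cF(E)$. Limit operators of band-dominated operators are band-dominated
\cite{RRS,LS}, so $\sop(A)\subset I+\cC_E$ for $A\in I+\cC_E$.

An operator $L$ is {\em $\cP$-compact} if $\|L-P_rL\|+\|L-LP_r\|\to0$ as
$r\to\infty$. A band-dominated operator $A$ is {\em $\cP$-Fredholm} if
\begin{equation}\label{ereg}
A'A=I-L,\qquad AA'=I-L'
\end{equation}
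for some $A'\in L(E)$ and $\cP$-compact $L$, $L'$. The following two results are
known for all $n$, $p$ and $X$. See \cite[Theorem 9 and Corollary 12]{Se} for
$(a)$, and \cite[Theorems 15 and 16]{Se} and \cite{LS} for $(b)$.

\begin{theo}\label{t4}
$(a)$ A band-dominated Fredholm operator on $E$ is $\cP$-Fredholm.\\[1mm]
$(b)$ A rich band-dominated operator on $E$ is $\cP$-Fredholm if and only if its
limit operators are invertible. Their inverses are then uniformly bounded.
\end{theo}

If $A=I+K$ with $K\in\cC_E$ satisfies (\ref{ereg}), then, as observed in
\cite{RR},
\[
(I-KA')A=I+KL,\qquad A(I-A'K)=I+L'K.
\]
The operators $KL=\lim KP_rL$ and $L'K=\lim L'P_rK$ are compact, so $A$ is
Fredholm. This gives the following criterion.

\begin{coro}\label{c5}
An operator in $I+\cC_E^\$$ is Fredholm if and only if its limit operators are
invertible. Their inverses are then uniformly bounded.
\end{coro}

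The aim of this section is the discrete index formula. It covers, in particular,
every Fredholm band-dominated operator on $l^p(\sZ^n,\sC^d)$, because for
$\dim X<\infty$ all band-dominated operators belong to $I+\cC_E^\$$.

\begin{theo}\label{t6}
Assertion $(b)$ of Theorem $\ref{t1}$ holds, with $E$ in place of $L^p(\sR^n)$,
for every Fredholm operator $A\in I+\cC_E^\$$.
\end{theo}

We shall make $A$ invertible by attaching an auxiliary space at the origin. The
resulting operator satisfies an exact index formula on every admissible sphere.
On large spheres it can then be replaced by the limit operators of $A$.

Put $E':=E\oplus l^2(\sN)$, with the sum norm. A bounded function $f$ on $\sZ^n$
acts on $E'$ as $f\oplus f(0)I$. This defines $P_{x,r}$, $u_{x,z}$ and
$\delta$-closeness on $E'$. An operator of the form
\begin{equation}\label{eaug}
T=(A\oplus S)+F
\end{equation}
is called {\em augmented} if $A\in I+\cC_E$, $S\in L(l^2(\sN))$, and $F$ has
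finite rank and satisfies $F=P_\rho FP_\rho$ for some $\rho$. An operator $B$ on
$E$ will be identified with $B\oplus I$ when convenient; this does not change any
degree. For an operator $T$ on $E$ or $E'$, set
\[
\omega_T(t):=\sup\{\|[f,T]\|:\ f:\sZ^n\to\sC,\ |f|\le1,\
|f(k)-f(l)|\le t|k-l|\}.
\]
Then $\omega_T(t)\to0$ as $t\to0$ for band operators, hence for band-dominated
operators. The same holds for augmented operators, as
$\omega_F(t)\le2\rho t\|F\|$. If $T$ is invertible, then
$\omega_{T^{-1}}\le\|T^{-1}\|^2\omega_T$.

A set $\cB$ of invertible operators is {\em regular} if its members and their
inverses are uniformly bounded and if $\sup_{T\in\cB}\omega_T(t)\to0$ as $t\to0$.
Norm compact sets of invertible band-dominated operators are regular. So is
$\sop(A)$ for every Fredholm operator $A\in I+\cC_E^\$$. Indeed, the inverses are
bounded by Corollary \ref{c5}. Further, $\|T\|=\sup_r\|P_rT\|$ for all
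$T\in L(E)$, and
\[
P_r[f,A_h]=\lim_jP_r[f,V_{-h(j)}AV_{h(j)}].
\]
This gives $\omega_{A_h}\le\omega_A$, and similarly $\|A_h\|\le\|A\|$.

We shall use the cut-off functions
\[
c_{x,r}(k):=\min\{1,\max\{0,2-|k-x|/r\}\}.
\]
Since $u$ is homogeneous of degree zero in $y$, its gradient is $O(1/|y|)$. So
the entries of $(1-c_{x,r})u_{x,z}^{\pm1}$ are bounded by $1$ and have Lipschitz
constant at most $C/r$, where $C$ depends only on $n$. Consequently,
\begin{equation}\label{etail}
\|[(1-c_{x,r})u_{x,z}^{\pm1},T]\|\le m^2\omega_T(C/r)
\qquad\mbox{for all }x,z,r.
\end{equation}

\begin{lemma}\label{l7}
Let $T$ be augmented, and let $w:\sZ^n\to\sC^{m\times m}$ coincide outside a
finite set with $0$ or with some $u_{y,z}$. Then $[w,T]\in\cF((E')^m)$.
\end{lemma}

\noindent{\bf Proof.} Write $T=(I\oplus S)+K'$. The operator $I\oplus S$ commutes
with all functions, and $P_rK'$ and $K'P_r$ lie in $\cF(E')$. This settles the
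case of finitely supported $w$. In the other case, $(1-c_{y,r})w$ equals
$(1-c_{y,r})u_{y,z}$ for large $r$. By (\ref{etail}), $[w,T]$ is then the norm
limit of $[c_{y,r}w,T]$ as $r\to\infty$. \qed

In particular, $\{u_{x,z},T\}\in\cG((E')^m)$ for each invertible augmented $T$.
The next lemma says that this commutator sees $T$ only near $x$, although it
contains $T^{-1}$.

\begin{lemma}\label{l8}
Let $\cB$ be regular and $\varepsilon>0$. There is a $\delta>0$ such that
\[
\|\{u_{x,z},T\}-\{u_{x,z},B\}\|\le\varepsilon
\]
for all $x$, $z$ and all $B,T\in\cB$ which are $\delta$-close at $x$.
\end{lemma}

\noindent{\bf Proof.} Write $u=u_{x,z}$, $Z=T-B$ and $c=c_{x,1/(2\delta)}$. Then
$\|cZ\|\le\delta$ and $\|Zc\|\le\delta$. From $\{u,T\}-I=[u,T]u^{-1}T^{-1}$,
$T^{-1}-B^{-1}=-B^{-1}ZT^{-1}$ and $\{u,B\}-I=uB[u^{-1},B^{-1}]$ we obtain
\[
\{u,T\}-\{u,B\}=[u,Z]u^{-1}T^{-1}-uB\,[u^{-1},B^{-1}]Z\,T^{-1}.
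\]
The factors $u^{\pm1}$, $B$ and $T^{-1}$ are uniformly bounded. The other factors
are
\begin{align*}
[u,Z]&=u(cZ)-(Zc)u+[(1-c)u,Z],\\
[u^{-1},B^{-1}]Z&=[u^{-1},B^{-1}](cZ)+u^{-1}[c,B^{-1}]Z+[(1-c)u^{-1},B^{-1}]Z.
\end{align*}
Every term on the right tends to zero with $\delta$, uniformly in $x$, $z$, $B$
and $T$. This follows from the bounds on $cZ$ and $Zc$, from (\ref{etail}), and
from $\|[c,B^{-1}]\|\le\omega_{B^{-1}}(2\delta)$. \qed

We come to the exact formula.

\begin{prop}\label{p9}
Let $A\in I+\cC_E$ be Fredholm. Then there is an invertible augmented operator
$T=(A\oplus S)+F$. For every admissible ball $D$,
\[
\langle u_{x,z},T\rangle=\ind A\qquad\mbox{on }\partial D\times\Theta.
\]
\end{prop}

\noindent{\bf Proof.} Let $S$ be a power of the forward or backward shift with
$\ind S=-\ind A$. By Theorem \ref{t4} $(a)$ we have (\ref{ereg}). Choose $\rho$
with $\|L-LP_\rho\|<1$ and $\|L'-P_\rho L'\|<1$. The first inequality shows that
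$P_\rho$ is injective on $\ker A$. The second shows that $AA'+P_\rho L'$ is
invertible, whence $\im A+\im P_\rho=E$.

On $E'$, the projection $P_\rho$ is the identity on $l^2(\sN)$. So it is injective
on $\ker(A\oplus S)$, and its range contains a complement of $\im(A\oplus S)$.
This kernel and this complement have the same finite dimension. Hence there is an
operator $F=P_\rho FP_\rho$ whose range is the complement and which is injective
on the kernel. Then $T=(A\oplus S)+F$ is injective and has index zero, so it is
invertible.

For $s\in[0,1]$ and $(x,z)\in\partial D\times\Theta$, define a function on
$\sZ^n$ by
\begin{equation}\label{ehom}
w_s(k):=\begin{cases}u(x-sk,z)&\mbox{if }k\in D,\\
u(sx-k,z)&\mbox{if }k\notin D.\end{cases}
\end{equation}
The first argument of $u$ never vanishes here. In the first case $sk\in D$ and
$x\in\partial D$. In the second case $sx\in\overline D$, and $k$ lies outside
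$\overline D$ at a distance bounded from below. Thus $w_s$ is a norm continuous
family of invertible operators in the variables $(s,x,z)$. By Lemma \ref{l7}, it
commutes with $T$ modulo $\cF((E')^m)$. Since $w_1=u_{x,z}$, we get
\[
\langle u_{x,z},T\rangle=\langle w_0,T\rangle.
\]
Let $Q$ be the projection given by the finite set $D\cap\sZ^n$, and put
$v(x,z):=u(x,z)$. Then $w_0=v_Qb$, where $b(k)=I$ for $k\in D$ and $b(k)=u(-k,z)$
for $k\notin D$. Both factors commute with $T$ modulo $\cF((E')^m)$. The factor
$b$ does not depend on $x$, so $\langle b,T\rangle=0$ by Proposition \ref{p2}
$(c)$.

Radial projection maps $\partial D$ onto $S^{n-1}$ preserving orientation, so
$\deg v=1$. Finally, $\im Q$ contains $l^2(\sN)$, and $QTQ|_{\im Q}$ is a compact
perturbation of $I\oplus S$. By (\ref{ebi}) and Lemma \ref{l3} $(b)$,
\[
\langle w_0,T\rangle=\langle v_Q,T\rangle=-\ind S=\ind A.
\]
\qed

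Next we replace $T$ by local models of $A$. These need not be limit operators,
and $A$ need not be rich.

\begin{prop}\label{p10}
Let $A\in I+\cC_E$ be Fredholm, and let $\cB\subset I+\cC_E$ be regular. There
are $\delta,R>0$ such that the following holds for each $R$-admissible ball $D$.
Let $\Phi$ be a continuous function on $\partial D\times\Theta$ whose value at
each $(x,z)$ is a convex combination of operators $\{u_{x,z},B\}$, with $B\in\cB$
being $\delta$-close to $A$ at $x$. Then $\Phi$ takes values in $\cG(E^m)$, and
$\deg\Phi=\ind A$.
\end{prop}

\noindent{\bf Proof.} Take $T$ and $\rho$ from Proposition \ref{p9} and its proof.
The set $\{T\}\cup\{B\oplus I:B\in\cB\}$ is regular. Let $\beta$ be an upper bound
for the norms of all $\{u_{x,z},T\}^{-1}$. Apply Lemma \ref{l8} to this set with
$\varepsilon=1/(2\beta)$ to obtain $\delta$, and put $R:=\rho+1/\delta$.

For $|x|>R$, the projection $P_{x,1/\delta}$ annihilates $l^2(\sN)$, and its
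products with $F$ vanish. So if $B$ is $\delta$-close to $A$ at $x$, then
$B\oplus I$ is $\delta$-close to $T$ at $x$. By convexity,
\[
\|(\Phi(x,z)\oplus I)-\{u_{x,z},T\}\|\le1/(2\beta)
\qquad\mbox{on }\partial D\times\Theta.
\]
The segment joining these two operators therefore lies in $\cG((E')^m)$, and
Proposition \ref{p9} gives the assertion. \qed

\noindent{\bf Proof of Theorem \ref{t6}.} We first show that, for each $\eta>0$,
$A$ has an $\eta$-atlas on the boundary of every $R$-admissible ball once $R$ is
large. Define $\eta'$ by $1/\eta'=1/\eta+1$. We claim that at every sufficiently
distant point, some limit operator is $\eta'$-close to $A$.

Suppose this fails at points $x_j\to\infty$, and let $h(j)$ be a lattice point
nearest to $x_j$. After passing to a subsequence, $A_h$ exists. Then
$V_{h(j)}A_hV_{-h(j)}$ is again a limit operator of $A$, and it is $\eta'$-close
to $A$ at $x_j$ for large $j$. This contradiction proves the claim. An operator
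which is $\eta'$-close to $A$ at $x$ is $\eta$-close to $A$ at all points within
distance $1$ of $x$. So a partition of unity subordinate to a cover of
$\partial D$ by unit balls yields an $\eta$-atlas.

Let $\beta$ bound the norms of all $\{u_{x,z},B\}^{-1}$ with $B\in\sop(A)$.
Choose $\delta$ so that the conclusion of Lemma \ref{l8} holds for $\cB=\sop(A)$
and $\varepsilon=1/(2\beta)$, with $2\delta$ in place of $\delta$. This choice
involves only $\sop(A)$. By Proposition \ref{p10} and the first part of the proof,
there are $\delta'\le\delta$ and $R$ such that the boundary of each $R$-admissible
ball carries a $\delta'$-atlas whose symbol $\Phi'$ has degree $\ind A$. This atlas
is also a $\delta$-atlas.

Let $\Phi$ be the symbol of any $\delta$-atlas on the same sphere. At each point
$x$, the limit operators which occur with positive weight in $\Phi$ or $\Phi'$ are
pairwise $2\delta$-close. Their commutators $\{u_{x,z},B\}$ thus lie within
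$1/(2\beta)$ of any one of them, and all convex combinations of these commutators
are invertible. Hence $(1-t)\Phi+t\Phi'$ is a homotopy in $\cG(E^m)$, and
$\deg\Phi=\deg\Phi'=\ind A$. \qed

If the local models depend continuously on $x$ in the norm, the centre of the
phase can be kept at the origin.

\begin{coro}\label{c11}
Let $A$, $\cB$, $\delta$ and $D$ be as in Proposition $\ref{p10}$. Let
$x\mapsto B_x\in\cB$ be norm continuous on $\partial D$, with $B_x$ being
$\delta$-close to $A$ at $x$. Then $\ind A=\langle u_{0,z},B_x\rangle$ on
$\partial D\times\Theta$.
\end{coro}

\noindent{\bf Proof.} Proposition \ref{p10} and the homotopy (\ref{ehom}) give
\[
\ind A=\langle u_{x,z},B_x\rangle=\langle w_0,B_x\rangle.
\]
The function $g:=w_0u_{0,z}^{-1}$ equals $I$ outside the finite set $D\cap\sZ^n$.
Since $B_x-I\in\cC_E$, Lemma \ref{l3} $(a)$ yields $\langle g,B_x\rangle=0$. Now
use (\ref{ebi}). \qed

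\section{The Fredholm index of locally compact band-dominated operators on
$L^p(\sR^n)$}\label{s4}

We now prove Theorem \ref{t1}. The space $X=L^p([0,1)^n)$ has the approximation
property for all $1\le p\le\infty$. Restriction to the cubes $k+[0,1)^n$ identifies
$L^p(\sR^n)$ isometrically with $E=l^p(\sZ^n,X)$. Under this identification, band
operators correspond to band operators, $U_k$ becomes $V_k$, and $P_{x,r}$ and
$u_{x,z}$ keep their meaning. Moreover, $\cL_p$ becomes $\cC_E$ and $\cL_p^\$$
becomes $\cC_E^\$$. So assertions $(a)$ and $(b)$ are Corollary \ref{c5} and
Theorem \ref{t6}. The same argument applies to $\sC^d$-valued functions.

To prove $(c)$, let $n\ge2$ and consider the lattice paths
\[
y_a(j):=(j,\lfloor a\sqrt j\rfloor,0,\ldots,0),\qquad j\ge1,
\]
for $a=1,2,\ldots$ They are pairwise disjoint and move away from each other at
infinity. Given $\kappa$, choose integers $\mu,\nu\ge1$ with $\mu-\nu=\kappa$. Let
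$A$ act on $l^p(\sZ^n)$ as the backward shift along each of the first $\mu$ paths,
as the forward shift along each of the next $\nu$ paths, and as the identity at all
other points. This is a band operator of index $\kappa$.

Far from the origin, each path consists of longer and longer straight pieces
parallel to $e_1=(1,0,\ldots,0)$, separated by unit steps. Hence
$\sigma_\theta(A)=\{I\}$ for $\theta\ne e_1$. The set $\sigma_{e_1}(A)$ consists of
$I$ and of all lattice translates of four operators: the forward and backward
shifts along the two-sided paths
\[
j\mapsto(j,0,\ldots,0)\qquad\mbox{and}\qquad
j\mapsto(j,\chi_{[0,\infty)}(j),0,\ldots,0),
\]
extended by the identity. None of these sets depends on $\mu$ or $\nu$. If $\Pi_0$
is the averaging projection of $X$ onto the constants, then
$A_\kappa:=I+(A-I)\otimes\Pi_0$ has the required properties. \qed

Let us check that Theorem \ref{t1} contains (\ref{eRR}). For $n=1$ and
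$x\notin\sZ$ we have $u_{x,z}=zQ_x+I-Q_x$, where $Q_x$ is given by the set
$\{k<x\}$. Let $B\in I+\cL_p$ be invertible. By Lemma \ref{l3} $(b)$, the loop
$z\mapsto\{u_{x,z},B\}$ has degree
\[
-\ind\,(Q_xBQ_x|_{\im Q_x})=-\ind_-B=\ind_+B.
\]
Here we used that $B-I$ is locally compact, so that the position of the cut does
not affect the index. Given arbitrary $B_\pm\in\sigma_{\pm1}(A)$, suitable
translates of them form a $\delta$-atlas on the boundary of an $R$-admissible
interval. The two endpoints have opposite orientations, so (\ref{emain}) reads
\[
\ind A=\ind_+B_+-\ind_+B_-=\ind_+B_++\ind_-B_-.
\]
Applying this to the compressions of $A$ to the half lines, extended by the
identity, gives also the identities $\ind_\pm A=\ind_\pm B_\pm$ of \cite{RR}.

\section{Applications}\label{s5}

Call an operator $K$ {\em almost periodic} if $t\mapsto U_{-t}KU_t$ is norm
continuous on $\sR^n$ and has relatively compact range. The norm closure $H(K)$ of
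this range is the {\em hull} of $K$. Let $C(k)$ denote convolution by
$k\in L^1(\sR^n)$. The operator $aC(k)bI$ belongs to $\cL_p^\$$ if $a$ and $b$ are
bounded and uniformly continuous, as one sees by approximating $k$ by continuous
functions with compact support and using the Arzel\`a--Ascoli theorem. It is almost
periodic if $a$ and $b$ are almost periodic in the sense of Bohr.

Let $SO$ be the algebra of bounded continuous functions $s$ on $\sR^n$ with
$\sup_{|y|\le1}|s(x+y)-s(x)|\to0$ as $|x|\to\infty$. For finitely many $s_i\in SO$
and $K_i\in\cL_p^\$$, consider
\[
A=I+\sum_is_iK_i,\qquad A(x):=I+\sum_is_i(x)K_i\quad(x\in\sR^n).
\]
The operators $A(x)$ with frozen coefficients need not have any translation
symmetry, so in general they have no Fourier symbol. They still determine the
index.

\begin{theo}\label{t12}
$(a)$ Suppose that the operators $A(x)$ with $|x|\ge R_0>0$ are invertible with
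uniformly bounded inverses. Then $A$ is Fredholm, and $\ind A$ is the degree of
\[
(x,z)\mapsto u_{0,z}A(x)u_{0,z}^{-1}A(x)^{-1},\qquad|x|=R_0,\ z\in\Theta.
\]
$(b)$ If the $K_i$ are almost periodic and $A$ is Fredholm, then the hypothesis of
$(a)$ holds for some $R_0$.
\end{theo}

\noindent{\bf Proof.} Every sequence $h$ tending to infinity has a subsequence along
which $s_i(h(j))\to c_i$ and the limit operators $(K_i)_h$ exist. Along this
subsequence, $A$ has the same limit operator as $A_c:=I+\sum c_iK_i$. In particular,
$A$ is rich.

$(a)$ The operator $A_c$ is the norm limit of $A(h(j))$, hence invertible. So its
limit operators are invertible, and $A$ is Fredholm by Theorem \ref{t1} $(a)$. The
set $\cB=\{A(x):|x|\ge R_0\}$ is regular. Further,
\[
\|(s_i-s_i(x))K_iP_{x,r}\|\le\|(s_i-s_i(x))P_{x,r'}\|\,\|K_i\|
+2\|s_i\|_\infty\|(I-P_{x,r'})K_iP_{x,r}\|.
\]
The last term is small for large $r'$, uniformly in $x$. For fixed $r'$, the first
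term tends to zero as $|x|\to\infty$, and so does $\|P_{x,r}(s_i-s_i(x))K_i\|$. Thus,
for each $\delta$, the operator $A(x)$ is $\delta$-close to $A$ at $x$ when $|x|$ is
large. Corollary \ref{c11} gives the formula on a large sphere centred at $0$, and
homotopy invariance transfers it to the radius $R_0$.

$(b)$ Otherwise there are points $x_j\to\infty$ with $s_i(x_j)\to c_i$ such that
$A_c$ is not invertible. Let $h(j)$ be a lattice point nearest to $x_j$. Along a
subsequence, $U_{-h(j)}A_cU_{h(j)}$ converges in norm, and its limit is $A_h$. As a
norm limit of non-invertible operators, $A_h$ is not invertible. This contradicts
Theorem \ref{t1} $(a)$. \qed

Our second application concerns operators which look, far from the origin, like
translates of one almost periodic operator. The translation may vary from place to
place, as it does around a dislocation in a crystal. That dislocations detect
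topological invariants of a periodic medium is familiar from physics \cite{TK,Ku}.
For the Fredholm index there is the following dichotomy.

\begin{theo}\label{t13}
Let $B\in I+\cL_p$ be invertible and almost periodic, and let $A\in I+\cL_p^\$$
satisfy $\sop(A)\subset H(B)$. Then $A$ is Fredholm.\\[1mm]
$(a)$ If $n\neq2$, then $\ind A=0$.\\[1mm]
$(b)$ If $n=2$, there is a periodic $B$ for which $\ind A$ can be any integer.
\end{theo}

\noindent{\bf Proof.} Every $C\in H:=H(B)$ is invertible with
$\|C^{-1}\|=\beta:=\|B^{-1}\|$. So $A$ is Fredholm.

$(a)$ Let $\cB$ consist of the operators in the closed convex hull of $H$ whose
distance from $H$ is at most $1/(2\beta)$. This is a compact set of invertible
operators in $I+\cL_p$, hence regular.

Addition in $\sR^n$ induces on $H$ the structure of a compact connected abelian
group, with operation $*$, for which the norm distance is invariant. Every
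neighbourhood of the neutral element of such a group contains a closed subgroup
whose quotient is a torus. So there is a continuous surjective homomorphism
$\pi:H\to\sR^d/\sZ^d$ with kernel $N$ such that $\|C*C'-C\|\le1/(4\beta)$ for all
$C\in H$ and $C'\in N$. Averaging with respect to the Haar measure of $N$ defines a
continuous map
\[
\psi:\sR^d/\sZ^d\to\cB,\qquad\psi(\pi C):=\int_NC*C'\,dC',
\]
with $\|\psi(\pi C)-C\|\le1/(4\beta)$. Choose $r_0<1/4$ such that $\psi$ varies by
at most $1/(4\beta)$ over distances up to $r_0$. Then choose
$\varepsilon\le1/(2\beta)$ such that $\pi$ varies by at most $r_0$ over distances up
to $\varepsilon$.

If $\delta$ is small enough, any two members of $H$ which are $2\delta$-close at some
point have norm distance at most $\varepsilon$. For otherwise we could shift these
points into $[0,1)^n$ and obtain, by compactness, two different operators $C,C'\in H$
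with $P_r(C-C')=0$ for all $r$.

Fix such a $\delta$, small enough also for Proposition \ref{p10}, and take a
$\delta$-atlas $(\varphi_j,B_j)$ of $A$ on a sufficiently large admissible sphere
$\partial D$. At each $x$, the operators $B_j$ with $\varphi_j(x)>0$ are within
$\varepsilon$ of each other. Therefore $B_x:=\sum\varphi_j(x)B_j$ belongs to $\cB$. It
is $\delta$-close to $A$ at $x$, and Corollary \ref{c11} gives
\[
\ind A=\langle u_{0,z},B_x\rangle.
\]
The corresponding points $\pi B_j$ are within $r_0$ of each other. So their mean
$f(x)$ with weights $\varphi_j(x)$, taken in local flat coordinates, is well defined
and continuous, and it lies within $r_0$ of each of them. Both $B_x$ and $\psi(f(x))$
are within $1/(2\beta)$ of each $B_j$ with $\varphi_j(x)>0$. Hence the segment between
them lies in $\cB$.

For $n\ge3$ the sphere $\partial D$ is simply connected, so $f$ lifts to $\sR^d$ and is
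homotopic to a constant. For $n=1$ the same conclusion holds because the torus is
connected. Thus $x\mapsto B_x$ is homotopic in $\cB$ to a constant, and $\ind A=0$ by
Proposition \ref{p2} $(c)$.

$(b)$ Let $\phi$ be a smooth real function supported in $\{|y|\le1/4\}$ with
$\int\phi^2=1$, and put $\phi_y:=U_y\phi$. Let $\Lambda\subset\sR^2$ be a set whose
points have mutual distances at least $3/4$, and let $\tau:\Lambda\to\Lambda$ be a map
with bounded displacement. Define
\[
A_{\Lambda,\tau}f:=f+\sum_{y\in\Lambda}(\phi_{\tau(y)}-\phi_y)\int f\phi_y.
\]
This is a band operator in $I+\cL_p$. It is similar to the direct sum of an identity
operator and the operator on $l^p(\Lambda)$ which sends the unit vector at $y$ to the
unit vector at $\tau(y)$. Taking $\Lambda=\sZ^2$ and $\tau(y)=y+e_1$, we obtain an
invertible periodic operator $B$. It is almost periodic in the above sense since $\phi$
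is smooth.

Now let $\kappa\in\sZ$ and $g(t):=\min\{1,\max\{0,t\}\}$. Let $\Lambda$ consist of the
points
\[
y_{j,l}:=\begin{cases}(j,l)&\mbox{if }j\le0,\\
\big(j,\ l-\kappa\,g(l/(j+4|\kappa|))\big)&\mbox{if }j\ge1,\end{cases}
\qquad j,l\in\sZ.
\]
Set $\tau(y_{j,l}):=y_{j+1,l}$, except that $\tau(y_{0,l}):=y_{1,l+\kappa}$ for
$l\ge0$. If $\kappa\ge0$, then $\tau$ is injective and omits exactly $\kappa$ points.
If $\kappa<0$, then $\tau$ is onto, and exactly $|\kappa|$ points have two preimages.
In both cases $A:=A_{\Lambda,\tau}$ has index $-\kappa$.

As $j\to+\infty$, the vertical offset of $y_{j,l}$ varies by $O(1/j)$ on sets of bounded
diameter. If $j$ stays bounded and $|l|\to\infty$, or if $j\to-\infty$, the
configuration is eventually $\sZ^2$ with $\tau(y)=y+e_1$ on such sets. So along a
subsequence of any sequence tending to infinity, the shifted configurations converge
locally to a vertical translate of $\sZ^2$ with the map $y\mapsto y+e_1$. Since $\phi$
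is smooth, $A$ is rich and all its limit operators are translates of $B$. \qed

\end{document}
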